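\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\cyl}{cyl}
\newcommand{\nats}{{\mathbb N}}
\newcommand{\ints}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Rohlin Property\\ for Shifts of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Holton's theorem that the shift
automorphism of the bilateral $C^*$-algebra of a mixing shift of finite type
has the Rohlin property. We build exact towers for an inner perturbation of the
shift, and one telescoping sum shows that the perturbation is small up to
conjugacy. The same argument shows that the approximate Rohlin property implies
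the Rohlin property on any unital AF algebra.
\end{abstract}

\section{Introduction}

Rohlin's lemma presents an aperiodic measure preserving transformation, off a
small set, as motion up a tower. Connes \cite{Co} found a version for von
Neumann algebras, and Herman and Ocneanu \cite{HO} carried the idea over to
$C^*$-algebras. In Kishimoto's formulation \cite{Ki1} the towers must add up to
the identity, and the top of each must return, in norm, close to its base. By a
theorem of Evans and Kishimoto \cite{EK}, automorphisms of an AF algebra with
this property are determined up to outer conjugacy by their action on $K_0$.

The Rohlin property was established for the shift on $\bigotimes_\ints M_2$ in
\cite{BKRS} and for the shift on $\bigotimes_\ints M_d$ in \cite{Ki2}. Holton
\cite[Theorem~6.1]{Ho} proved it for the bilateral algebra of every nontrivial
mixing shift of finite type. Our purpose is to give a simpler proof of Holton's
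theorem, with two towers of any prescribed heights $m$ and $m+1$ as in his
construction.

A tower coming from the shift space has two defects: its top does not return to
its base, and it leaves a remainder. Following Kishimoto, Holton repairs them by
two separate approximate constructions. The first is a form of Berg's technique,
which rotates the two ends of a much taller tower into each other
\cite[Theorem~3.4]{Ho}. The second takes a partial isometry from the remainder
into the base and averages many of its translates, to obtain an almost invariant
matrix algebra containing the remainder \cite[Theorems~3.1 and~3.3]{Ho}. Each
construction has its own auxiliary heights and error estimates. The two steps
have since been studied for algebras of tracial rank zero \cite{LO,Li,Ma}. The
most compact account we know is Matui's \cite[Theorems~4.4 and~4.7]{Ma}, which
retains both constructions and refers to Kishimoto for details.

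We need neither construction. Perturbing the automorphism by a unitary supported
on the base of a tower of height $n$, we make both a subtower and the partial
isometry \emph{exactly} periodic. The unitary is far from $1$, but because of
its support it is within $\pi/n$ of a coboundary. Thus the passage from one
imperfect tower to Rohlin towers involves a single parameter and two one-line
estimates. It requires no lemmas on perturbing projections or partial
isometries. For the main theorem we use, besides linear algebra, only the
Perron--Frobenius theorem and the ergodicity of an irreducible finite Markov
chain.

Several ingredients are borrowed. Spreading a unitary along a tower
(Lemma~\ref{lem-spread}) is the device behind the stability theorems of
\cite{Co,HO}, and Putnam used it for Cantor systems in \cite{Pu}. Closest to our
use is that of Lin \cite[Section~2]{Li}, who applies it to a tower that is
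already cyclic in order to make a finite-dimensional subalgebra of the base
periodic. Joining the remainder to the tower in a matrix algebra and then moving
eigenvalues is Kishimoto's idea \cite{Ki1,Ki2}, and we move them as in
\cite{Ho}. The two lemmas of Section~\ref{sec-rp} are variants of
\cite[Lemmas~6.4--6.6]{Ho}, and obtaining centrality by translation is
\cite[Remark~6.3]{Ho}. What is new, to our knowledge, is the observation that
one correction on the base can replace both the rotation and the averaging.

Section~\ref{sec-basic} contains the definitions and two short lemmas. In
Section~\ref{sec-gen} we prove the general tower theorem. We also deduce from it
Holton's result on the approximate Rohlin property, although the main theorem
does not depend on that result. Section~\ref{sec-def} describes the bilateral
algebras, and Section~\ref{sec-rp} proves the main theorem.

\section{Definitions and two lemmas}\label{sec-basic}

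We use the definition of \cite{Ki1,Ho}.

\begin{definition}\label{def-rp}
Let $\alpha$ be an automorphism of a unital $C^*$-algebra $A$. It has the
\emph{Rohlin property} if every $m\in\nats$ admits heights
$k_1,\dots,k_\ell\geq m$ for which the following holds. Given $\varepsilon>0$
and a finite set $F\subset A$, one can find projections $e_{i,j}\in A$, indexed
by $1\leq i\leq\ell$ and $j\in\ints/k_i\ints$, with
\begin{enumerate}
\item[(1)] $\sum_{i,j}e_{i,j}=1$,
\item[(2)] $\|\alpha(e_{i,j})-e_{i,j+1}\|<\varepsilon$ for all $i,j$,
\item[(3)] $\|[x,e_{i,j}]\|<\varepsilon$ for all $i,j$ and all $x\in F$.
\end{enumerate}
\end{definition}

\noindent{\bf Notation.}
As in \cite{Ho}, mutually orthogonal projections
$p,\alpha(p),\dots,\alpha^{n-1}(p)$ are called a \emph{stack of height $n$} for
$\alpha$. The stack is \emph{cyclic} when $\alpha^n(p)=p$. We write $p\sim q$
for Murray--von Neumann equivalence, $p\precsim q$ when $p$ is equivalent to a
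subprojection of $q$, and $(\Ad u)(x)=uxu^*$. A unitary $w$ is \emph{supported
on} a projection $p$ if $w-1=p(w-1)p$. The unitaries supported on $p$ form a
group. They commute with $p$, and $wq=qw=q$ for every projection $q\perp p$.

\begin{remark}\label{rem-collapse}
Suppose that $\Ad u\circ\alpha$ has cyclic stacks of heights $n$ and $n+1$ which
together sum to $1$, and that $n\equiv m\pmod{m(m+1)}$. Then $m$ divides $n$ and
$m+1$ divides $n+1$. Add up the levels of the first stack by residue class
modulo $m$, and those of the second by residue class modulo $m+1$. This gives
cyclic stacks of heights $m$ and $m+1$ for $\Ad u\circ\alpha$. They satisfy
conditions (1) and (2) for $\alpha$ whenever $2\|u-1\|<\varepsilon$.
\end{remark}

Throughout, $B$ denotes a unital $C^*$-algebra or an increasing union of
$C^*$-algebras with a common unit. We say that $B$ has \emph{property} (P) if,
for each projection $p\in B$, each $x\in pBp$ can be written as
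\begin{equation}\tag{P}
x=\exp(ih)\,|x|,\qquad h=h^*\in pBp,\quad\|h\|\leq\pi.
\end{equation}
We use two special cases. A partial isometry $s\in pBp$ \emph{extends} to a
unitary $w$ supported on $p$, meaning that $ws^*s=s$. Also, taking $x=wp$, every
unitary $w$ supported on $p$ equals $\exp(ih)$ for some $h$ as in (P).

\begin{lemma}\label{lem-polar}
An increasing union of finite-dimensional $C^*$-algebras with a common unit has
property {\rm(P)}.
\end{lemma}

\begin{proof}
Take a finite-dimensional $C^*$-subalgebra $D$ containing $p$ and $x$. In $pDp$
we can write $x=w|x|$ with $w$ unitary. Diagonalize $w$ and take the arguments
of its eigenvalues in $[-\pi,\pi]$ to get $h$.
\end{proof}

\begin{lemma}\label{lem-spread}
Let $B$ have property {\rm(P)}, and let $p,\alpha(p),\dots,\alpha^{n-1}(p)$ be a
stack for an automorphism $\alpha$ of $B$. For every unitary $w$ supported on
$p$ there is a unitary $y\in B$ with $\|y^*w\alpha(y)-1\|\leq\pi/n$.
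\end{lemma}

\begin{proof}
Write $w=\exp(ih)$ with $h$ as in (P), and put
\[
a=\sum_{j=0}^{n-2}\frac{n-1-j}{n}\,\alpha^j(h),\qquad
b=\frac1n\sum_{j=0}^{n-1}\alpha^j(h).
\]
Then $-a+h+\alpha(a)=b$. The elements $h,\alpha(h),\dots,\alpha^{n-1}(h)$ lie in
orthogonal corners, so they commute and $\|b\|\leq\pi/n$. Hence $y=\exp(ia)$
satisfies $y^*w\alpha(y)=\exp(ib)$, which is within $\pi/n$ of $1$.
\end{proof}

The next definition, also from \cite{Ki1,Ho}, is needed only for
Theorem~\ref{thm-arp}.

\begin{definition}\label{def-arp}
Let $\alpha$ be an automorphism of a unital AF algebra $A$. It has the
\emph{approximate Rohlin property} if, whenever $n,k\in\nats$, $\varepsilon>0$
and $D\subset A$ is a finite-dimensional $C^*$-subalgebra, the commutant
$A\cap D'$ contains orthogonal projections $e_j$, $j\in\ints/n\ints$, such that
$\|\alpha(e_j)-e_{j+1}\|<\varepsilon$ for all $j$ and
\[
[e_0]=\dots=[e_{n-1}]\geq k\Big[1-\sum_je_j\Big]\quad\text{in }K_0(A\cap D').
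\]
\end{definition}

\section{General results on stacks and the Rohlin property}\label{sec-gen}

\begin{theorem}\label{thm-stack}
Let $B$ have property {\rm(P)}, let $\alpha$ be an automorphism of $B$, and let
$n\geq2$. Suppose that $p,e\in B$ are projections such that
\begin{enumerate}
\item[\rm(i)] $p,\alpha(p),\dots,\alpha^{n-1}(p)$ are mutually orthogonal,
\item[\rm(ii)] $e$ and $\alpha^n(e)$ are equivalent subprojections of $p$,
\item[\rm(iii)] the remainder $r=1-\sum_{j=0}^{n-1}\alpha^j(e)$ satisfies
$r\precsim e$.
\end{enumerate}
Then there is a unitary $u\in B$ with $\|u-1\|<3\pi/n$ such that
$\Ad u\circ\alpha$ has cyclic stacks of heights $n$ and $n+1$ which together sum
to $1$.
\end{theorem}

\begin{proof}
\emph{Step 1: make the stack cyclic.}
By (ii), $pBp$ contains a partial isometry from $\alpha^n(e)$ to $e$. Extend it
to a unitary $w_1$ supported on $p$, so that $w_1\alpha^n(e)w_1^*=e$. Put
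$e_j=\alpha^j(e)$ for $0\leq j<n$. Since $e_1,\dots,e_{n-1}$ are orthogonal to
$p$, the automorphism $\gamma=\Ad w_1\circ\alpha$ permutes $e_0,\dots,e_{n-1}$
cyclically. In particular $\gamma(r)=r$.

\smallskip
\emph{Step 2: make a partial isometry periodic.}
By (iii) there is $v$ with $v^*v=r$ and $vv^*\leq e$. The partial isometries
$v_j=\gamma^j(v)$ satisfy $v_j^*v_j=r$ and $v_jv_j^*\leq e_{j\bmod n}$. So
$v_0v_n^*$ is a partial isometry in $eBe$ with initial projection $v_nv_n^*$.
Extend it to a unitary $w_2$ supported on $e$. Then $w_2v_n=v_0$. Since $r$ and
$e_1,\dots,e_{n-1}$ are orthogonal to $e$, we also have $v_jw_2^*=v_j$ for all
$j$, and $w_2v_j=v_j$ for $0<j<n$. Therefore
\[
\beta=\Ad w_2\circ\gamma=\Ad(w_2w_1)\circ\alpha
\]
fixes $r$, and cyclically permutes both $e_0,\dots,e_{n-1}$ and
$v_0,\dots,v_{n-1}$.

\smallskip
\emph{Step 3: absorb the remainder.}
The $n+1$ partial isometries $r,v_0,\dots,v_{n-1}$ have the same initial
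projection and orthogonal ranges. The products $st^*$, with $s,t$ in this list,
are thus matrix units for an algebra $D\cong M_{n+1}$. The projections
\[
f_j=e_j-v_jv_j^*,\qquad 0\leq j<n,
\]
form a cyclic stack of height $n$ for $\beta$, with sum $1-1_D$. (If $r=0$ then
$D=0$. In that case take $z=1$, let the second stack be zero, and go to Step~4.)

On $D$ we have $\beta=\Ad c$, where $c\in D$ is a permutation matrix with one
fixed point and one cycle of length $n$. Its eigenvalues, with multiplicity, are
$\exp(2\pi ik/n)$ for $0\leq k\leq n$. Diagonalize $c$, and let $c'\in D$ be the
unitary obtained by changing the $k$th eigenvalue to $\exp(2\pi ik/(n+1))$. The
unitary $z=c'c^*+1-1_D$ satisfies
\[
\|z-1\|=\|c'-c\|\leq\frac{2\pi}{n+1}.
\]
Now $c'$ has the eigenvalues of a cyclic permutation matrix of order $n+1$, so
it is unitarily equivalent to one. Hence $\Ad c'$ has a cyclic stack of height
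$n+1$ with sum $1_D$. The automorphism $\theta=\Ad z\circ\beta$ agrees with
$\Ad c'$ on $D$ and with $\beta$ on the $f_j$. So $\theta$ has cyclic stacks of
heights $n$ and $n+1$ which together sum to $1$.

\smallskip
\emph{Step 4: conjugate.}
As $e\leq p$, the unitary $w=w_2w_1$ is supported on $p$. Take $y$ from
Lemma~\ref{lem-spread} and set $u=(y^*zy)\,(y^*w\alpha(y))$. Then
\[
\|u-1\|\leq\frac{2\pi}{n+1}+\frac{\pi}{n}<\frac{3\pi}{n},
\qquad
\Ad u\circ\alpha=\Ad y^*\circ\theta\circ\Ad y.
\]
Applying $\Ad y^*$ to the two stacks for $\theta$ gives the required stacks.
\end{proof}

We close the section by recovering \cite[Theorem~3.1]{Ho}. It is not used later.

\begin{theorem}\label{thm-arp}
On a unital AF algebra $A$, the approximate Rohlin property implies the Rohlin
property.
\end{theorem}

\begin{proof}
Let $B$ be the $C^*$-algebra of bounded sequences $(x_j)$ in $A$ with
$\|[x_j,a]\|\to0$ for all $a\in A$, modulo null sequences. We first check that
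$B$ has property (P). Let $A_1\subset A_2\subset\cdots$ be finite-dimensional
unital subalgebras of $A$ with dense union. Averaging over the unitary group of
$A_k$ gives a conditional expectation $\Phi_k$ onto $A\cap A_k'$, which maps
$A_l$ into $A_l\cap A_k'$ for $l\geq k$. So $A\cap A_k'$ is the closure of
$\bigcup_l(A_l\cap A_k')$, and is AF.

Let $(p_j)$ and $(x_j)$ represent a projection $p\in B$ and an element
$x\in pBp$. For fixed $k$, applying $\Phi_k$ changes each of these sequences by
a null sequence. Letting $k(j)\to\infty$ slowly and taking $l(j)$ large, we may
therefore assume that $p_j$ and $x_j$ lie in $D_j=A_{l(j)}\cap A_{k(j)}'$. By
functional calculus we may take $p_j$ to be a projection, and we replace $x_j$
by $p_jx_jp_j$. Lemma~\ref{lem-polar} gives $x_j=\exp(ih_j)|x_j|$ with
$h_j=h_j^*\in p_jD_jp_j$ and $\|h_j\|\leq\pi$. Since $k(j)\to\infty$, the
sequence $(h_j)$ defines an element of $B$. This proves (P).

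Let $\alpha$ have the approximate Rohlin property, and let it act termwise on
$B$. Given $m$ and $\varepsilon$, choose $n\geq2$ with
$n\equiv m\pmod{m(m+1)}$ and $6\pi/n<\varepsilon$. For each $j$, apply
Definition~\ref{def-arp} with $k=1$, $D=A_j$ and tolerance $1/j$. AF algebras
have cancellation, so the remainder is equivalent in $A\cap A_j'$ to a
subprojection of $e_0$. These data define a cyclic stack of height $n$ in $B$
whose base $e$ and remainder $r$ satisfy $r\precsim e$.
Theorem~\ref{thm-stack} with $p=e$, followed by Remark~\ref{rem-collapse}, gives
projections in $B$ satisfying (1) and (2) with heights $m$ and $m+1$. By
functional calculus they lift to a sequence of partitions of unity by
projections in $A$. For any finite $F\subset A$, all sufficiently late terms of
this sequence satisfy (1)--(3).
\end{proof}

\section{Shifts of finite type and their algebras}\label{sec-def}

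We recall the setting of \cite[Section~4]{Ho}. General references are
\cite{LM,Wal}. Let $T\neq(1)$ be a square matrix of nonnegative integers which
is \emph{primitive}, so that some power of $T$ has only positive entries. Form
the graph with $T(i,j)$ edges from vertex $i$ to vertex $j$. Let $X$ be its
space of bi-infinite edge paths, with the shift $(\sigma x)_k=x_{k+1}$. For a
finite path $x$ of length $|x|$, let $\cyl(x,k)$ be the clopen set of points in
which $x$ occurs starting at position $k$.

The Perron--Frobenius theorem provides $\lambda>1$, a strictly positive row
vector $\xi$ and a strictly positive column vector $\eta$ with
\[
\xi T=\lambda\xi,\qquad T\eta=\lambda\eta,\qquad\xi\eta=1,\qquad
\lim_{s\to\infty}\lambda^{-s}T^s=\eta\xi.
\]
The Parry measure $\mu$ on $X$ is given by
$\mu(\cyl(x,k))=\lambda^{-|x|}\xi_i\eta_j$ for a path $x$ from $i$ to $j$. It is
the law of a stationary irreducible Markov chain, and so is $\sigma$-invariant
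and ergodic.

For a finite interval $I\subset\ints$ with $|I|$ elements, let
\[
H^I=\bigoplus_{i,j}M_{T^{|I|}(i,j)}.
\]
The matrix units $E^I_{x,y}$ of the $(i,j)$ summand are indexed by the paths
$x,y$ of length $|I|$ from $i$ to $j$. If $I=[a,b]$ and $J=[a-s,b+t]$ with
$s,t\geq0$, we regard $H^I$ as a unital subalgebra of $H^J$ through
\[
E^I_{x,y}=\sum_{z,z'}E^J_{zxz',\,zyz'}.
\]
Here $z$ runs over the paths of length $s$ ending at $i$, and $z'$ over the
paths of length $t$ starting at $j$.

\begin{definition}
Let $B_T=\bigcup_IH^I$. The \emph{bilateral algebra} $A_T$ is the completion of
$B_T$. The \emph{shift automorphism} $\alpha_T$ is given by
$\alpha_T(E^I_{x,y})=E^{I-1}_{x,y}$.
\end{definition}

From now on $\alpha=\alpha_T$. It restricts to an automorphism of $B_T$. We
identify the indicator function of $\cyl(x,a)$ with $E^{[a,a+|x|-1]}_{x,x}$.
Each clopen set $C\subset X$ then gives a projection $\chi_C\in B_T$, and
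$\alpha(\chi_C)=\chi_{\sigma C}$.

\begin{lemma}\label{lem-commute}
The algebras $H^I$ and $H^J$ commute when $I\cap J=\emptyset$.
\end{lemma}

\begin{proof}
Say $I$ lies to the left of $J$, and let $K$ be the smallest interval containing
both. In either order, the product of $E^I_{x,y}$ and $E^J_{x',y'}$ is
$\sum_zE^K_{xzx',\,yzy'}$, where $z$ runs over the paths that fill the gap.
\end{proof}

\noindent{\bf Notation.}
For a projection $p\in H^I$, let $R_I(p)$ be the matrix whose $(i,j)$ entry is
the rank of $p$ in the $(i,j)$ summand. Matrices are compared entrywise.

\medskip
Projections in $H^I$ with the same rank matrix are equivalent, and every integer
matrix between $0$ and $R_I(p)$ is the rank matrix of a subprojection of $p$.
Counting paths gives
\begin{equation}\label{eqn-rank}
R_{[a-s,b+t]}(p)=T^sR_{[a,b]}(p)\,T^t,\qquad R_{I-1}(\alpha(p))=R_I(p).
\end{equation}
Hence the \emph{trace}
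\[
\tau(p)=\lambda^{-|I|}\,\xi R_I(p)\,\eta
\]
does not depend on $I$ and is $\alpha$-invariant. It is additive on orthogonal
projections, and $\tau(\chi_C)=\mu(C)$. In particular $\tau(1)=1$. From
\eqref{eqn-rank} and $\lambda^{-s}T^s\to\eta\xi$ we obtain
\begin{equation}\label{eqn-limit}
\lambda^{-|I|}R_I(p)\longrightarrow\tau(p)\,\eta\xi
\qquad\text{for }I=[-s,s],\ s\to\infty.
\end{equation}

\begin{lemma}\label{lem-compare}
If $p,q\in B_T$ are projections with $\tau(p)<\tau(q)$, then $p\precsim q$ in
$B_T$.
\end{lemma}

\begin{proof}
All entries of $\eta\xi$ are positive, so \eqref{eqn-limit} gives
$R_I(p)\leq R_I(q)$ for some $I$.
\end{proof}

\section{The Rohlin property for the shift}\label{sec-rp}

\begin{theorem}[Holton]\label{thm-main}
For every primitive $T\neq(1)$, the automorphism $\alpha_T$ of $A_T$ has the
Rohlin property. For each $m\in\nats$ the heights may be taken to be $m$ and
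$m+1$.
\end{theorem}

Two lemmas supply the projections required by Theorem~\ref{thm-stack}.

\begin{lemma}\label{lem-fixed}
Let $q\in B_T$ be a projection and let $0\leq t<\tau(q)$. There is a projection
$e\leq q$ in $B_T$ such that $\tau(e)>t$ and $\alpha(e)\sim e$ in $B_T$.
\end{lemma}

\begin{proof}
Since $\lambda>1$, there are positive integers $k,L$ with
$t<k\lambda^{-L}<\tau(q)$. For $I=[-s,s]$ with $|I|\geq L$, put $R=kT^{|I|-L}$.
Then $\lambda^{-|I|}R\to k\lambda^{-L}\eta\xi$ as $s\to\infty$, so by
\eqref{eqn-limit} we can fix $s$ with $q\in H^I$ and $R\leq R_I(q)$. Choose
$e\leq q$ in $H^I$ with $R_I(e)=R$. Its trace is $k\lambda^{-L}$. By
\eqref{eqn-rank}, the rank matrices of $e$ and $\alpha(e)$ on $[-s-1,s]$ are
$TR$ and $RT$, and these are equal.
\end{proof}

\begin{lemma}\label{lem-tower}
For every $n\in\nats$ there are clopen sets $Q\subset P\subset X$ such that
$P,\sigma P,\dots,\sigma^{n-1}P$ are disjoint, $\sigma^nQ\subset P$, and
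$\mu(Q)>1/(n+1)$.
\end{lemma}

\begin{proof}
Take a cylinder $Z$ so long that $0<\mu(Z)<1/(2n(n+1))$. For $j\geq0$, let $Z_j$
be the set of points whose forward orbit first meets $Z$ at time $j$. These sets
are clopen and disjoint, and their measures sum to $1$ by ergodicity. As
$\sigma Z_{j+1}\subset Z_j$, the measures are nonincreasing in $j$. Therefore
\[
n\sum_{i\geq2}\mu(Z_{in})\geq\sum_{j\geq2n}\mu(Z_j)\geq1-2n\mu(Z)>\frac{n}{n+1}.
\]
So $Q=Z_{2n}\cup Z_{3n}\cup\dots\cup Z_{Mn}$ has measure greater than $1/(n+1)$
when $M$ is large. Put $P=Z_n\cup Q$. Then $\sigma^nQ\subset P$. For
$0\leq j<n$, the points of $\sigma^jP$ first meet $Z$ at a time congruent to
$-j$ modulo $n$, so these $n$ sets are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $m$, $\varepsilon>0$ and a finite set $F\subset A_T$. Choose $n\geq2$ with
$n\equiv m\pmod{m(m+1)}$ and $6\pi/n<\varepsilon$. Take $P$ and $Q$ from
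Lemma~\ref{lem-tower} and put $p=\chi_P$. By Lemma~\ref{lem-fixed} there is a
projection $e\leq\chi_Q$ in $B_T$ with $\tau(e)>1/(n+1)$ and $\alpha(e)\sim e$.

We apply Theorem~\ref{thm-stack} in $B_T$, which has property (P) by
Lemma~\ref{lem-polar}. Condition (i) holds by the choice of $P$. For (ii), we
have $e\leq p$ and $\alpha^n(e)\leq\chi_{\sigma^nQ}\leq p$, while
$e\sim\alpha(e)\sim\dots\sim\alpha^n(e)$. Condition (iii) follows from
Lemma~\ref{lem-compare}, because $\tau(r)=1-n\tau(e)<\tau(e)$. The theorem and
Remark~\ref{rem-collapse} now give projections $e_{i,j}\in B_T$ that satisfy
conditions (1) and (2) of Definition~\ref{def-rp} with heights $m$ and $m+1$.

Finally, choose $I$ so that $H^I$ contains all the $e_{i,j}$ and every element
of $F$ is at distance less than $\varepsilon/2$ from $H^I$. The projections
$\alpha^{|I|}(e_{i,j})$ still satisfy conditions (1) and (2). They lie in
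$H^{I-|I|}$, which commutes with $H^I$ by Lemma~\ref{lem-commute}, so they
satisfy condition (3) as well.
\end{proof}

\end{document}
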